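\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\la}{\lambda}

\title[Log-concavity of the Links--Gould polynomial]{On the log-concavity of the Links--Gould polynomial of alternating knots of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Links--Gould polynomial of every alternating knot of genus one is log-concave in two variables. Specifically, the logarithms of the absolute values of its coefficients extend to a concave function on its Newton polygon. This settles the genus-one case of conjectures of Harper--Kohli--Song--Tahar and Garoufalidis--Li--Yu; in higher genus the conjectures remain open. Finally, we answer a question of Harper--Kohli--Song--Tahar in the negative for monomial changes of variables: infinitely many of these polynomials are not denormalized Lorentzian after any such change.
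\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fox's conjecture and the Links--Gould polynomial}

Fox conjectured that the absolute values of the coefficients of the Alexander polynomial of an alternating knot form a trapezoidal sequence, and Stoimenow conjectured that this sequence is log-concave. Both problems are open; see \cite{CFHKT} for their current status.

The Links--Gould polynomial $\LG(L;t_0,t_1)$ is a two-variable extension of the Alexander polynomial, defined using $U_q(\mathfrak{gl}(2|1))$ in place of $U_q(\mathfrak{gl}(1|1))$. In \cite{HKST}, Harper, Kohli, Song, and Tahar propose analogues of the above conjectures for it. Write
\[
\LG(K;-x,-y)=\sum_{i,j}p_{ij}x^iy^j
\]
for an alternating knot $K$. They conjecture that:
\begin{enumerate}
\item the $p_{ij}$ are nonnegative, and are positive at all lattice points of the Newton polygon;
\item $p_{ij}^2\geq p_{i+k,j+l}\,p_{i-k,j-l}$ for all $i,j,k,l$;
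\item for each $C>0$, the set $\{(i,j):p_{ij}\geq C\}$ contains all lattice points of its convex hull.
\end{enumerate}

\subsection{Log-concavity in two variables}

Garoufalidis, Li, and Yu \cite{GLY} replace these statements by the single stronger conjecture that the coefficient function is log-concave. We use this term in the following sense.

\begin{definition}\label{LCDef}
A Laurent polynomial $\sum p_{ij}x^iy^j$ is \emph{log-concave} if $p_{ij}>0$ at every lattice point of its Newton polygon, and some concave function on the polygon takes the value $\log p_{ij}$ at each such point.
\end{definition}

Statements (1) and (2) follow at once from log-concavity. So does (3), because superlevel sets of concave functions are convex.

\subsection{Main results; earlier work; plan of the paper}

We give two results, with references to their proofs below.

\begin{theorem}[cf. Propositions \ref{SameProp}, \ref{OppProp} and Section \ref{MainProofSect}]\label{MainThm}
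If $K$ is an alternating knot of genus one, then $\LG(K;-x,-y)$ is log-concave. In particular, $K$ satisfies (1), (2), and (3).
\end{theorem}

Hafner, M\'esz\'aros, and Vidinas \cite{HMV} prove Stoimenow's conjecture for special alternating links by means of the Lorentzian polynomials of \cite{BH}. In the introduction of \cite{HKST}, it is asked whether the homogenized Links--Gould polynomial of an alternating link becomes denormalized Lorentzian after a suitable change of variables. We read this question as referring to monomial changes of variables.

\begin{theorem}[cf. Theorem \ref{LorBody}]\label{LorThm}
Let $K$ be a positive alternating knot of genus one other than the trefoil, for example $5_2$. No monomial change of variables makes the homogenization of $\LG(K)$ denormalized Lorentzian.
\end{theorem}

We do not prove the conjectures of \cite{HKST,GLY} in general, and we make no claim about Fox's conjecture.

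\subsubsection{Earlier work}
Ishii \cite{Ishii} conjectured the sign pattern in (1). Harper and Kohli \cite{HK} prove it for all alternating links, and \cite{CHKT} gives another proof. Statements (1)--(3) are proved in \cite{HKST} for $(2,n)$ torus links and twist knots. The stronger conjecture is verified by computer in \cite{GLY} for alternating knots with at most $19$ crossings. Theorem \ref{MainThm} gives the stronger conjecture for all double twist knots and all alternating three-strand pretzel knots with odd parameters. As for Theorem \ref{LorThm}, several particular choices of variables are ruled out for the trefoil in \cite{HKST}.

Our starting point is a pair of skein relations due to Ishii. Computing $\LG$ on twist families from such relations is standard; see \cite{Ishii,Kohli}. The work here lies in the inequalities, which must hold for all twist lengths and in all lattice directions.

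\subsubsection{Plan of the paper}
Section \ref{FormulaSect} computes $\LG$ for odd pretzel knots. Its monomials lie on five diagonal lines, which we call rows. Section \ref{CriteriaSect} gives one criterion for log-concavity within a row and another for assembling the rows. Sections \ref{SameSect} and \ref{OppSect} verify the criteria, and Section \ref{ProofSect} deduces the two theorems.

\section{The Links--Gould polynomial of odd pretzel knots}\label{FormulaSect}

\subsection{Background}

We follow the conventions of \cite{Ishii,HKST}. The invariant is $1$ on the unknot and $0$ on split links, and mirroring inverts $t_0$ and $t_1$. Throughout, we set
\[
\la=t_0t_1,\quad \mu=1+\la,\quad \eta=1-\la,\quad \kappa=1+4\la+\la^2,\quad H=-(t_0-1)(t_1-1).
\]
With $x=-t_0$ and $y=-t_1$, we have $\la=xy$ and
\begin{equation}\label{HEqn}
H=-\mu-(x+y),\qquad H^2=\kappa+2\mu(x+y)+x^2+y^2.
\end{equation}

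Let $\sigma$ be a positive crossing of two parallel strands. Let $T_k$ be a twist of two oppositely oriented strands with $k$ crossings, counted with sign. Let $T_\infty$ be the tangle obtained from the twist by the oriented smoothing of a crossing. We use the following local relations for $\LG$; see \cite{Ishii} and also \cite{Kohli}:
\begin{gather}
(\sigma+1)(\sigma-t_0)(\sigma-t_1)=0,\label{Cubic}\\
T_{k+2}-\mu T_k+\la T_{k-2}=2H\,T_\infty.\label{Anti}
\end{gather}

\subsection{A formula}

For $n\in\Z$, define Laurent polynomials
\[
[n]=\frac{1-\la^n}{\eta},\qquad r_n=\frac{(2n+1)\eta-2+\mu\la^n}{\eta^2}.
\]
For $n\geq 0$ we have $r_n=\sum_{k=0}^{n-1}(2n-1-2k)\la^k$, and we also put $\bar r_n=\sum_{k=0}^{n-1}(2k+1)\la^k$. Direct substitution gives
\begin{equation}\label{REqn}
r_{n+1}=r_n+1+\mu[n],\qquad [-m]=-\la^{-m}[m],\qquad r_{-m}=\la^{-m}\bar r_m\quad(m\geq0).
\end{equation}
Below, $\sum_{\rm cyc}$ is the sum over the three cyclic permutations of $(a,b,c)$, and $e_i$ is the $i$th elementary symmetric function of $[a],[b],[c]$.

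\begin{proposition}\label{FormulaProp}
For $a,b,c\in\Z$, the pretzel knot $P(2a+1,2b+1,2c+1)$ has $\LG=1+\mu H\Psi+H^2\Phi$, where
\begin{align*}
\Psi&=[a+1][b+1][c+1]-\la[a][b][c],\\
\Phi&=1+\mu e_1+\mu^2e_2+\la\mu(2+\la)e_3+\sum_{\rm cyc}r_a\big(1+\mu[b]+\mu[c]+\la\mu[b][c]\big)+\sum_{\rm cyc}r_ar_b.
\end{align*}
If $c=0$, then $\Psi=[a+1][b+1]$ and $\Phi=r_{a+1}r_{b+1}$.
\end{proposition}

\begin{proof}
An odd twist has its endpoints oriented like those of a two-strand braid. From this point of view, $T_{\pm1}=\sigma^{\pm1}$, $T_\infty=1$, and the pretzel knot is the closure of $T_{2a+1}T_{2b+1}T_{2c+1}$. Put $\omega=\la\sigma-\la\sigma^{-1}+H$. Then
\[
T_{2n+1}=\sigma+[n]\omega+Hr_n.
\]
Indeed, this holds for $n=0$ and $n=-1$, and both sides satisfy \eqref{Anti}.

Let $\ell$ be the linear functional that evaluates $\LG$ on the closure. From $\ell(1)=0$, $\ell(\sigma^{\pm1})=1$, and \eqref{Cubic}, we get
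\[
\ell(\sigma^2)=H,\quad \ell(\sigma^{-2})=H/\la,\quad \ell(\sigma^3)=1+\mu H+H^2,\quad \ell(\sigma^{-3})=1+(\mu H+H^2)/\la^2.
\]
Expanding one factor of $\omega$ at a time gives
\begin{gather*}
\ell(\omega)=\ell(\sigma^{-1}\omega)=0,\qquad \ell(\sigma\omega)=\mu H,\qquad \ell(\omega^2)=\la\mu H,\\
\ell(\sigma^{-2}\omega)=-\mu H/\la,\qquad \ell(\sigma^{-1}\omega^2)=\mu H,\qquad \ell(\sigma^2\omega)=\la\mu H+\mu H^2,\\
\ell(\sigma\omega^2)=\la^2\mu H+\mu^2H^2,\qquad \ell(\omega^3)=\la\mu(\la^2-1)H+\la\mu(2+\la)H^2.
\end{gather*}
Multiply out the three twists and apply $\ell$. The coefficient of $H^2$ is $\Phi$. The coefficient of $\mu H$ is $1+\la e_1+\la^2e_2+\la(\la^2-1)e_3$, which equals $\Psi$ since $[n+1]=1+\la[n]$. The last assertion follows from \eqref{REqn}.
\end{proof}

\section{Two criteria for log-concavity}\label{CriteriaSect}

For a polynomial or power series $f$ in $\la$, we write $f_k$ for the coefficient of $\la^k$, with $f_k=0$ for $k<0$. Inequalities between polynomials are coefficientwise. We call $f$ log-concave if its coefficients are nonnegative, have no internal zeros, and satisfy $f_k^2\geq f_{k-1}f_{k+1}$. As is well known, this property is preserved by products.

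\subsection{Log-concavity within a row}

\begin{lemma}\label{TaperLemma}
Let $d=\eta^2f$ and $N\geq1$. Suppose that $d_0>0$, that $f_N\geq0$, and that
\[
\frac{\max(d_k,0)}{2k-1}
\]
is nonincreasing for $1\leq k\leq N$. Then $f_0,\ldots,f_{N-1}$ are positive, and $f_k^2\geq f_{k-1}f_{k+1}$ for $1\leq k<N$.
\end{lemma}

\begin{proof}
For some $L\geq0$, we have $d_k>0$ for $0\leq k\leq L$ and $d_k\leq0$ for $L<k\leq N$. Thus the sequence $f_k$ is positive on $[0,L]$ and concave on $[L,N]$. Since $f_N\geq0$, positivity follows.

Put $\delta=f_k-f_{k-1}$. We have
\[
f_k^2-f_{k-1}f_{k+1}=\delta^2-f_{k-1}d_{k+1},
\]
so we may assume $d_{k+1}>0$. Substituting $f_{k-1}=k\delta-\sum_{i=1}^k i\,d_i$ turns the right side into
\[
\Big(\delta-\frac k2d_{k+1}\Big)^2+d_{k+1}\Big(\sum_{i=1}^k i\,d_i-\frac{k^2}4d_{k+1}\Big).
\]
This is nonnegative, because
\[
\sum_{i=1}^k i\,d_i\geq\frac{d_{k+1}}{2k+1}\sum_{i=1}^ki(2i-1)=\frac{k(k+1)(4k-1)}{6(2k+1)}d_{k+1}\geq\frac{k^2}4d_{k+1}.\qedhere
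\]
\end{proof}

\subsection{Assembling the rows}

For $\rho>0$, write $\|f\|=\max_kf_k\rho^k$; we suppress $\rho$ from the notation. A term of $f$ is \emph{maximal at $\rho$} if it attains this maximum. Every nonzero term of a log-concave polynomial is maximal at some $\rho$.

\begin{lemma}\label{RowLemma}
Let $P=F+(x+y)G+(x^2+y^2)R$, where $F,G,R$ are nonzero log-concave polynomials in $\la=xy$ with $G\geq\mu R$. Suppose the support of $P$ consists of all lattice points of a convex polygon. Suppose also that:
\begin{itemize}
\item[(A)] each nonzero term of $F$ is maximal at some $\rho$ for which $\|F\|^2\geq\rho\|G\|^2$;
\item[(B)] $\|G\|^2\geq\|F\|\,\|R\|$ for all $\rho>0$.
\end{itemize}
Then $P$ is log-concave.
\end{lemma}

\begin{proof}
It suffices to show that each term of $P$ is a largest term at some point $(x,y)$ with positive coordinates. Such a point gives an affine function that is at least $\log p_{ij}$ on the support, with equality at the given term. The minimum of these affine functions is then the required concave function.

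Evaluate at $(x,y)=(\beta\sqrt\rho,\sqrt\rho/\beta)$ with $\beta\geq1$, and put
\[
M_0=\|F\|,\qquad M_1=\sqrt\rho\,\|G\|,\qquad M_2=\rho\|R\|.
\]
The largest term in the row $i-j=\pm h$ has value $M_h\beta^{\pm h}$. By symmetry, we need only treat terms with $i\geq j$. We have $M_1\geq M_2$, since $\|G\|\geq\max(1,\rho)\|R\|$. We also have $M_1^2\geq M_0M_2$ by (B).

For a term of $F$, take $\rho$ from (A) and $\beta=1$. For a term of $xG$, take $\rho$ at which it is maximal and $\beta=\max(1,M_0/M_1)$; then $M_1\beta\geq M_0$ and $M_1\beta\geq M_2\beta^2$. For a term of $x^2R$, take $\rho$ at which it is maximal and $\beta$ large.
\end{proof}

When checking (A), we will use the implication
\begin{equation}\label{MidEqn}
F_kF_{k+1}\geq G_k^2\quad\Longrightarrow\quad \|F\|^2\geq\rho\,(G_k\rho^k)^2\ \text{ for all }\rho>0.
\end{equation}

\section{Twists of the same sign}\label{SameSect}

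In this section, $K=P(2a+1,2b+1,2c+1)$ with $a\geq b\geq c\geq0$ and $s:=a+b+c\geq1$. The index $n$ runs over the three entries $a,b,c$, and $\{n,n'\}$ runs over the three pairs of entries. Let $z\in\{1,2,3\}$ be the number of nonzero entries.

\subsection{The rows}

The polynomials $\Phi$ and $\Psi$ have degree at most $s$. It is convenient to reverse them:
\[
R=\la^s\Phi(1/\la),\qquad B=\la^s\Psi(1/\la),\qquad S=R-B,\qquad g=2R-B.
\]
By \eqref{HEqn} and Proposition \ref{FormulaProp}, the polynomial $\la^{s+2}\LG(K;-1/x,-1/y)$ equals $F+(x+y)G+(x^2+y^2)R$, where
\begin{equation}\label{SameRows}
F=\kappa R-\mu^2B+\la^{s+2}=\kappa S+2\la B+\la^{s+2},\qquad G=\mu g=\mu(2S+B).
\end{equation}

\begin{lemma}\label{DLemma}
Let $\epsilon=\sum_n\la^{n+1}$. Modulo $\la^{s+2}$, we have $\eta^2B\equiv\mu-\epsilon$ and $\eta^2R\equiv\mu D$, where $D_0=1$ and
\[
D_k=6k-\sum_{n<k}(4k-2n-1)+2\sum_{\{n,n'\}}\max(k-n-n'-1,0)\qquad(k\geq1).
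\]
Furthermore, $D_k\leq0$ for $k\geq b+c+1$, and $D_k\leq-3\epsilon_k$ for $k\geq b+c+2$.
\end{lemma}

\begin{proof}
We have $B=[a+1][b+1][c+1]-\la^2[a][b][c]$, and expanding gives $\eta^2B=\mu-\epsilon+\la^{s+2}$.

For $R$, first note that
\[
\eta^2\big(1+\mu[b]+\mu[c]+\la\mu[b][c]\big)=3-\la-\mu(\la^b+\la^c)+\la\mu\la^{b+c}.
\]
Insert this and the definitions of $[n]$ and $r_n$ into $\Phi$, and collect terms according to the powers $\la^a,\la^b,\la^c$. The result is
\begin{align*}
\eta^4\Phi={}&\eta^2\Big(1+\sum_{\rm cyc}(2a+1)(2b+1)\Big)+\eta\mu\sum_{\rm cyc}(2a+1)(\la^{b+c+1}-1)\\
&+2\mu\sum_{\rm cyc}\la^{a+1}-2\mu^2\sum_{\rm cyc}\la^{b+c+1}+\mu\kappa\la^{s+1}.
\end{align*}
Reversing and reducing modulo $\la^{s+2}$ gives $\eta^2R\equiv\mu D$ with
\begin{equation}\label{DSeries}
D=\frac{\kappa-2\mu\epsilon+2\sum_{\{n,n'\}}\la^{n+n'+2}}{\eta^2}-\frac{\sum_n(2n+1)\la^{n+1}}{\eta}.
\end{equation}
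This series has the stated coefficients.

Now let $k\geq b+c+1$. The term $6k$ cancels against the terms for $b$, $c$, and $\{b,c\}$. What remains is zero if $k\leq a$. If $k>a$, it is at most $-(4k-2a-1)+4(k-a-1)=-(2a+3)$. Finally, for $k\geq b+c+2$, we have $\epsilon_k=1$ if $k=a+1$ and $\epsilon_k=0$ otherwise.
\end{proof}

In particular, $B_k=2k+1-\sum_n\max(k-n,0)$ for $0\leq k\leq s+1$. This sequence is concave, with $B_0=B_s=1$, $B_1=z$, and $B_{s+1}=0$. Hence $B_k\geq1$ for $0\leq k\leq s$, consecutive terms differ by at most $2$, and
\begin{equation}\label{BEqn}
B_{k-1}\leq2B_k\quad(1\leq k\leq s),\qquad B_k\leq2B_{k-1}\quad(2\leq k\leq s).
\end{equation}
The lemma also gives $R_0=1$ and $R_1=3z$. If $z\geq2$, it gives $R_2=35-16(3-z)-5z_1$, where $z_1$ is the number of entries equal to $1$. If $z=1$, then $R=\bar r_{a+1}$. Thus
\begin{equation}\label{R2Eqn}
R_2\leq35,\qquad R_2\geq9\ \text{ if }z=2,\qquad R_2\geq20\ \text{ if }z=3.
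\end{equation}

\subsection{Log-concavity of the rows}

\begin{lemma}\label{OuterLemma}
The polynomials $R$ and $g$ are log-concave, with support $[0,s]$. Moreover, $R_k\geq3B_k$ for $1\leq k\leq s$.
\end{lemma}

\begin{proof}
For $0\leq\theta\leq3$, let $d=\eta^2(R-\theta B)\equiv\mu(D-\theta)+\theta\epsilon$. Then $d_0=1-\theta$. For $b+c+2\leq k\leq s+1$, Lemma \ref{DLemma} gives
\[
d_k=D_k+D_{k-1}+\theta\epsilon_k\leq0.
\]

For $1\leq k\leq b+c+1$, the pairs do not contribute, and $d_k=\alpha_k-\sum_nu_n(k)$. Here $\alpha_1=7-\theta$, $\alpha_k=6(2k-1)$ for $k\geq2$, and
\[
u_n(k)=\begin{cases}0&k\leq n,\\ 2n+3-\theta&k=n+1,\\ 8k-4n-6&k\geq n+2.\end{cases}
\]
The ratio $u_n(k)/(2k-1)$ is nondecreasing. Indeed, for $k\geq n+2$ it equals $4-(4n+2)/(2k-1)$. Its value at $k=n+2$ exceeds $2$, and is $10/3$ when $n=0$. Its value at $k=n+1$ is at most $5/3$ when $n\geq1$, and at most $3$ when $n=0$.

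For $\theta=0$ and $\theta=1/2$, it follows that Lemma \ref{TaperLemma} applies with $N=s+1$. This proves the first assertion.

For $\theta=3$, it follows that $d_2,\ldots,d_{s+1}$ consists of positive terms followed by nonpositive ones. The coefficients of $R-3B$ begin $-2,0$, so they increase at first and are concave afterwards. They vanish at $k=1$ and $k=s+1$, and hence are nonnegative in between.
\end{proof}

Consequently,
\begin{equation}\label{gEqn}
S_k\geq2B_k\geq2,\qquad g_k\geq\tfrac53R_k\geq5B_k\qquad(1\leq k\leq s).
\end{equation}
Since $S_0=0$, equation \eqref{SameRows} shows that $F$ has positive coefficients precisely on $[1,s+2]$.

\begin{lemma}\label{MiddleLemma}
The polynomial $F$ is log-concave.
\end{lemma}

\begin{proof}
Let $d=\eta^2F\equiv\kappa\mu D-\mu^3+\mu^2\epsilon$. We apply Lemma \ref{TaperLemma} to $F/\la$ with $N=s$. We must show that $\max(d_k,0)/(2k-3)$ is nonincreasing for $2\leq k\leq s+1$.

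By \eqref{DSeries}, in this range
\[
d_k=\gamma_k-\sum_nv_n(k)+\sum_{\{n,n'\}}\pi_{n+n'}(k).
\]
Here $\gamma_2=44$ and $\gamma_k=36(2k-3)$ for $k\geq3$, while
\[
v_n(k)=\begin{cases}0&k\leq n,\\ 2n+2&k=n+1,\\ 12n+20&k=n+2,\\ 22n+60&k=n+3,\\ 48k-24n-84&k\geq n+4.\end{cases}
\]
The term $\pi_j(k)$ is the coefficient of $\la^k$ in $2\kappa\mu\la^{j+2}/\eta^2=2\la^{j+2}+14\la^{j+3}+\cdots$. We consider the step from $k-1$ to $k$, for $3\leq k\leq s+1$, in three ranges.

\emph{First, let $k\leq b+c+1$.} The terms $\pi$ vanish, so it is enough that each $v_n(k)/(2k-3)$ be nondecreasing for $k\geq2$. At $k=n+1$ this ratio is at most $4$. Its next three values are
\[
\frac{12n+20}{2n+1}\leq\frac{22n+60}{2n+3}\leq\frac{24n+108}{2n+5},
\]
all greater than $6$. From $k=n+4$ on, it equals $24-(24n+12)/(2k-3)$.

\emph{Next, let $k=b+c+2$ or $k=b+c+3$.} We show that $d_k\leq d_{k-1}$. The increment of $\gamma$ is $64$ for $k=3$ and $72$ for $k\geq4$. The increment of $v_n$ is always nonnegative. It is $10k-2$ at $k=n+2$, it is $10k+10$ at $k=n+3$, and it is at least $48$ afterwards.

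The two pairs containing $a$ contribute only if $k\geq a+2$. Their increments then total at most $24$, while that of $v_a$ is at least $28$. We may therefore discard all terms involving $a$. The increment of $\gamma+\pi_{b+c}-v_b-v_c$ is bounded above as follows:
\[
\begin{array}{c|cc}
&k=3&k\geq4\\ \hline
k=b+c+2&64+2-28-40&72+2-38-38\\
k=b+c+3&64+12-40-40&72+12-48-48
\end{array}
\]
All four entries are negative.

\emph{Finally, let $k\geq b+c+4$.} By Lemma \ref{DLemma},
\[
d_k=D_k+5D_{k-1}+5D_{k-2}+D_{k-3}+\epsilon_k+2\epsilon_{k-1}+\epsilon_{k-2}\leq0.
\]

Lemma \ref{TaperLemma} now gives $F_k^2\geq F_{k-1}F_{k+1}$ for $k\leq s$. For $k=s+1$, use $R_s\geq3$, $B_s=1$, and $B_{s-1}\leq2$ in \eqref{SameRows} to get
\[
F_{s+2}=R_s,\qquad F_{s+1}\geq2R_s+R_{s-1},\qquad F_s\leq R_s+4R_{s-1}+R_{s-2}.
\]
The last inequality needed, $F_{s+1}^2\geq F_sF_{s+2}$, follows from $R_sR_{s-2}\leq R_{s-1}^2$.
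\end{proof}

\subsection{Comparing the rows}

\begin{proposition}\label{SameProp}
The polynomial $\la^{s+2}\LG(K;-1/x,-1/y)$ is log-concave. Its support is the set of lattice points of the polygon
\begin{equation}\label{Polygon}
0\leq i,j\leq s+2,\qquad |i-j|\leq2,\qquad i+j\geq1.
\end{equation}
\end{proposition}

\begin{proof}
The supports of $F$, $G$, and $R$ are $[1,s+2]$, $[0,s+1]$, and $[0,s]$, which gives \eqref{Polygon}. The three rows are log-concave, and $G\geq\mu R$ because $S\geq0$. It remains to check (A) and (B) of Lemma \ref{RowLemma}.

\emph{Condition (A).} We claim that $F_kF_{k+1}\geq G_k^2$ for $1\leq k\leq s+1$. Put $u=S_{k-1}$, $v=S_k$, $p=B_{k-1}$, and $q=B_k$. By \eqref{SameRows},
\[
G_k=2u+2v+p+q,\qquad F_k\geq4u+v+2p,\qquad F_{k+1}\geq u+4v+2q.
\]
Hence
\[
F_kF_{k+1}-G_k^2\geq9uv+v(4p-2q)+u(4q-2p)-(p-q)^2.
\]
For $2\leq k\leq s$, this is positive by \eqref{BEqn}, \eqref{gEqn}, and $|p-q|\leq2$. For $k=s+1$, we have $G_k=2u+1$, $F_k\geq4u+2$, and $F_{k+1}=u+1$, so the claim holds. For $k=1$, we have $F_1=2z+2$, $F_2=10z+S_2$, and $G_1=5z+1$, so
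\[
F_1F_2-G_1^2=-5z^2+10z-1+(2z+2)S_2.
\]
This is nonnegative for $z=1,2,3$, since $S_2\geq2$ when $z\geq2$.

By \eqref{MidEqn}, only the term $G_0=1$ can violate (A), and it does not do so if $\rho\geq F_1^{-2}$. Every nonzero term of $F$ is maximal at some $\rho\geq F_1/F_2$. By \eqref{R2Eqn}, we have $F_2\leq35+10z\leq F_1^3$. This proves (A).

\emph{Condition (B).} From \eqref{SameRows},
\begin{align*}
\mu G-F&=(1+\la^2)R-\la^{s+2}\geq0,\\
\tfrac12(1+3\la)G-F&=2\la^2S+\tfrac12(1+3\la^2)B-\la^{s+2}\geq0.
\end{align*}
Thus $\|F\|\leq\tau\|G\|$, where $\tau=\min\big(1+\rho,\frac{1+3\rho}2\big)$, and it suffices to show $\|G\|\geq\tau\|R\|$. For $\rho\leq1/3$ this is clear, since $\tau\leq1$ and $G\geq R$.

Let $\rho>1/3$, and let $R_k\rho^k$ be a maximal term of $R$. We have $k\geq1$, since $R_1\geq3R_0$. It is enough to prove
\begin{equation}\label{Goal}
\max\big(g_k+g_{k-1},\ \rho(g_k+g_{k+1})\big)\geq\tau R_k.
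\end{equation}
We use \eqref{BEqn} and \eqref{gEqn} in each of the following cases.
\begin{itemize}
\item If $\rho\leq7/9$, then $g_k\geq\frac53R_k\geq\tau R_k$.
\item If $7/9<\rho\leq1$, then $\tau\leq2$, so we need only $g_{k-1}\geq B_k$. For $k\geq2$, we have $g_{k-1}\geq5B_{k-1}\geq B_k$. For $k=1$, the inequality $\rho R_2\leq R_1$ and \eqref{R2Eqn} force $z=1$, and then $g_0=B_1=1$.
\item If $\rho\geq3/2$, then $\rho g_k\geq\frac53\rho R_k\geq(1+\rho)R_k$.
\item If $1<\rho<3/2$ and $k<s$, then $g_{k+1}\geq B_k$, so $\rho(g_k+g_{k+1})\geq2\rho R_k\geq\tau R_k$.
\item If $1<\rho<3/2$ and $k=s\geq2$, then $g_s=2R_s-1$ and $g_{s-1}\geq5$. The average of the two quantities on the left of \eqref{Goal} is $(1+\rho)R_s+\frac12(g_{s-1}-1-\rho)\geq\tau R_s$.
\end{itemize}
The only case left is $s=1$ with $1<\rho<3/2$, where we check (B) directly. Here
\[
F=4\la+10\la^2+3\la^3,\qquad G=1+6\la+5\la^2,\qquad R=1+3\la,
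\]
so $\|F\|\,\|R\|=30\rho^3=(6\rho)(5\rho^2)\leq\|G\|^2$.
\end{proof}

\section{Twists of opposite signs}\label{OppSect}

In this section, $K=P(2n-1,-2m-1,1)$ with $n,m\geq1$.

\subsection{The rows}

We now put
\[
R=r_n\bar r_m,\qquad B=[n][m],\qquad g=2R+B.
\]
By \eqref{HEqn}, \eqref{REqn}, and Proposition \ref{FormulaProp}, the polynomial $\la^m\LG(K;-x,-y)$ equals $F+(x+y)G+(x^2+y^2)R$, where
\[
F=\kappa R+\mu^2B+\la^m,\qquad G=\mu g.
\]
Reversing the coefficient sequences of $F$, $G$, and $R$ interchanges $n$ and $m$.

\begin{example}
For the figure-eight knot, $n=m=1$, and we get $F=2+7\la+2\la^2$, $G=3+3\la$, and $R=1$.
\end{example}

\begin{lemma}\label{OppRows}
The polynomials $F$, $G$, and $R$ are log-concave.
\end{lemma}

\begin{proof}
The polynomial $R$ is a product of log-concave polynomials. Both $R_k$ and $B_k$ are largest at $k=m-1$. For $B$ this is clear. For $R$ and $j\geq0$, we have
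\[
R_{m-1+j}=\sum_{i\geq0}\max(2n-1-2i-2j,0)\max(2m-1-2i,0),
\]
which is nonincreasing in $j$; the other side follows by reversal.

Modulo $\la^m$, we have $\bar r_m\equiv\mu/\eta^2$ and $[m]\equiv1/\eta$. Therefore
\[
g\equiv\frac{2\mu r_n+1-\la^n}{\eta^2},\qquad F\equiv\Gamma:=\mu\cdot\frac{\kappa r_n+\mu(1-\la^n)}{\eta^2}.
\]
Both numerators have degree $n$. The first has coefficients $4n-1$ in degree $0$, then $8(n-k)$ for $0<k<n$, and $1$ in degree $n$. The second has coefficients $2n$ and $10n-6$ in degrees $0$ and $1$, then $6(2n+1-2k)$ for $2\leq k\leq n$. Lemma \ref{TaperLemma} applies to both fractions for every $N$. Hence both fractions, and also $\Gamma$, are log-concave.

It follows that $g_k^2\geq g_{k-1}g_{k+1}$ for $k\leq m-2$, and by reversal for $k\geq m$. The inequality holds at $k=m-1$ because $g_{m-1}$ is a largest coefficient. So $g$ and $G$ are log-concave.

Next, $F_m=\Gamma_m-(2n-1)(2m+1)<\Gamma_m$. Thus $F_k^2\geq F_{k-1}F_{k+1}$ for $k\leq m-1$, and by reversal for $k\geq m+1$. At $k=m$, we have
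\begin{align*}
2F_m-F_{m-1}-F_{m+1}={}&6R_{m-1}-2R_m-2R_{m-2}-R_{m+1}-R_{m-3}\\
&+2B_{m-1}-B_{m+1}-B_{m-3}+2,
\end{align*}
which is positive.
\end{proof}

\subsection{Comparing the rows}

\begin{proposition}\label{OppProp}
The polynomial $\la^m\LG(K;-x,-y)$ is log-concave.
\end{proposition}

\begin{proof}
Its support is the set of lattice points with $0\leq i,j\leq n+m$ and $|i-j|\leq2$. Also, $G\geq2\mu R$. We check the remaining hypotheses of Lemma \ref{RowLemma}.

For every $k$, we have
\[
F_k\geq R_k+4R_{k-1}+B_k+2B_{k-1},\qquad F_{k+1}\geq4R_k+R_{k-1}+2B_k+B_{k-1}.
\]
By the Cauchy--Schwarz inequality,
\[
\sqrt{F_kF_{k+1}}\geq2R_k+2R_{k-1}+\sqrt2(B_k+B_{k-1})\geq G_k.
\]
So (A) holds by \eqref{MidEqn}.

Unless $n=m=1$, one of $R_m$ and $R_{m-2}$ is positive, and hence $\mu G-F=(1+\la^2)R-\la^m\geq0$. Then
\[
\|F\|\leq(1+\rho)\|G\|,\qquad \|G\|\geq2\max(1,\rho)\|R\|\geq(1+\rho)\|R\|,
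\]
which gives (B). If $n=m=1$, then (B) reads $9\max(1,\rho^2)\geq\max(2,7\rho,2\rho^2)$, which is true.
\end{proof}

\section{Proofs of the main theorems}\label{ProofSect}

\subsection{Log-concavity}\label{MainProofSect}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Stoimenow \cite{Stoimenow}, an alternating knot of genus one is either a three-strand pretzel knot with odd parameters of the same sign, or a double twist knot with two even twist regions. The double twist knots are the knots $P(2n-1,2m-1,1)$ with $n,m$ nonzero integers. Up to mirroring, they arise with $n,m>0$ or with $n>0>m$.

Definition \ref{LCDef} is unaffected by multiplying by a monomial or by inverting both variables, and so it is unaffected by mirroring. Propositions \ref{SameProp} and \ref{OppProp} therefore cover all knots except the trefoil $P(1,1,1)$. For the trefoil,
\[
\LG(K;-x,-y)=1+x+y+x^2+2xy+y^2+x^2y+xy^2.
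\]
All boundary lattice points of its Newton polygon have coefficient $1$, and the unique interior point has coefficient $2$. The pyramid with apex of height $\log2$ over that point is the required concave function.
\end{proof}

\subsection{The Lorentzian question}

A \emph{monomial change of variables} replaces $t_0$ and $t_1$ by nonzero scalar multiples of monomials in new variables $w_1,\ldots,w_N$. We allow rational exponents, and we require the induced map on exponents to be injective. We also allow multiplication by a monomial, and homogenization. The combined effect on the support is an injective affine map.

\begin{theorem}[cf. Theorem \ref{LorThm}]\label{LorBody}
Let $K=P(2a+1,2b+1,2c+1)$ with $a,b,c\geq0$ not all zero. No injective affine image of the support of $\LG(K)$ in $\Z^N$ is M-convex. In particular, $\LG(K)$ is not denormalized Lorentzian after any monomial change of variables.
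\end{theorem}

\begin{proof}
Since $s\geq1$, the polygon \eqref{Polygon} has edges in each of the four directions $(1,0)$, $(0,1)$, $(1,1)$, and $(1,-1)$. An injective affine image of it also has four edge directions, all lying in one plane.

Every edge of the convex hull of an M-convex set is parallel to a difference $\mathbf e_i-\mathbf e_j$ of standard basis vectors. A plane contains at most three such directions, because a simple graph whose edge vectors span a space of dimension two has at most three edges. So the image of the support is not M-convex. A denormalized Lorentzian polynomial has the same support as a Lorentzian one, and this support is M-convex \cite{BH}.
\end{proof}

The positive alternating knots of genus one other than the trefoil are exactly the knots in Theorem \ref{LorBody}, up to the mirror convention for pretzel knots. This proves Theorem \ref{LorThm}.

\end{document}
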